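\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\type}{type}

\newenvironment{proofclaim}[1][Proof of the claim]{\begin{proof}[#1]}{\end{proof}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Colour-bias perfect matchings via vertex weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en determined the minimum $\ell$-degree threshold for colour-bias perfect matchings in $r$-edge-coloured $k$-uniform hypergraphs.
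We give a short, self-contained proof of their theorem for all $\ell$, $k$ and $r$.
It rests on averaging over the rotations of a single gadget.
\end{abstract}

\maketitle

\section{Introduction}

In any $r$-colouring of the edges of a matching, some colour takes at least a $1/r$-share.
Colour-bias problems, which go back to work of Erd\H{o}s and of Erd\H{o}s and Spencer (see~\cite{ES72}), ask which conditions on a host hypergraph let us beat such a trivial bound by a constant factor.
This note is about perfect matchings in hosts of large minimum degree.

For graphs, the required minimum degree is asymptotically $(r+1)n/(2r)$.
This follows from theorems on Hamilton cycles, due to Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP20} for $r=2$, and to Freschi, Hyde, Lada and Treglown~\cite{FHLT21} and Gishboliner, Krivelevich and Michaeli~\cite{GKM22} for general $r$.

A \emph{$k$-graph} is a hypergraph whose edges all have size $k$.
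For $1\le\ell<k$, its \emph{minimum $\ell$-degree} $\delta_\ell$ is the least number of edges through a set of $\ell$ vertices.
A \emph{matching} is a set of disjoint edges, and it is \emph{perfect} if it leaves no vertex uncovered.
The \emph{existence threshold} $m_{\ell,k}$ is the infimum of those $\alpha$ for which $\delta_\ell(H)\ge\alpha\binom{n-\ell}{k-\ell}$ guarantees a perfect matching in an $n$-vertex $k$-graph $H$, whenever $n$ is a large enough multiple of $k$.
For recent progress on its value, see~\cite{MS26}.
We only need the standard bound
\begin{equation}\label{eq:half}
m_{\ell,k}\ge 1/2 .
\end{equation}
To verify it, fix a vertex set $X$ of odd size within $1$ of $n/2$, and take as edges all $k$-sets that have an even number of vertices in $X$.
There is no perfect matching, yet every $\ell$-set lies in $(1/2+o(1))\binom{n-\ell}{k-\ell}$ edges.

For $k\ge3$ and $\ell=k-1$, Gishboliner, Glock and Sgueglia~\cite{GGS23} showed that colour-bias appears as soon as the existence threshold is passed.
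Independently, Balogh, Treglown and Z\'arate-Guer\'en~\cite{BTZ24} proved the same for all $2\le\ell<k$.
When $\ell=1$ there are further obstructions.
These were identified by H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en~\cite{HLM+24}, whose theorem covers every $\ell$, and independently by Lu, Ma and Xie~\cite{LMX24}.

\subsection*{Results}

We give a simpler proof of the main theorem of~\cite{HLM+24}.
Its statement involves the following family.
Let $\be_1,\dots,\be_r$ be the standard basis of $\mathbb R^r$.
Given a vertex partition $(V_1,\dots,V_r)$, the \emph{type} of an edge $e$ is $\type(e):=(|e\cap V_1|,\dots,|e\cap V_r|)$.
For $\bj=(j_1,\dots,j_r)\in\mathbb N_0^r$ and $\sigma\in\{-1,1\}$, the pair $(\bj,\sigma)$ is \emph{$k$-valid} if $j_1+\dots+j_r+\sigma=k$ and every $j_i+\sigma$ is non-negative.

\begin{definition}[\cite{HLM+24}]\label{def:family}
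An $r$-edge-coloured $k$-graph lies in $\F_{k,r}$ if it has $krq$ vertices for some $q\in\mathbb N$, and there are a $k$-valid pair $(\bj,\sigma)$ and a vertex partition $(V_1,\dots,V_r)$ such that, for all $i\in[r]$,
\[
|V_i|=(rj_i+\sigma)q\qquad\text{and}\qquad\text{every edge of colour $i$ has type $\bj+\sigma\be_i$.}
\]
\end{definition}

Counting the vertices of $V_i$ shows that any perfect matching of such a $k$-graph has exactly $q$ edges of colour $i$.
Hence the threshold for colour-bias is at least
\[
f_{\ell,k,r}:=\lim_{q\to\infty}\ \max\left\{\frac{\delta_\ell(G)}{\binom{krq-\ell}{k-\ell}}\colon G\in\F_{k,r},\ |V(G)|=krq\right\},
\]
and of course it is also at least $m_{\ell,k}$.
The larger of these two bounds is the truth.

\begin{theorem}[\cite{HLM+24}]\label{thm:main}
For all integers $1\le\ell<k$ and $r\ge2$ and every $\eps>0$, there are $\gamma>0$ and $n_0\in\mathbb N$ with the following property.
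If $H$ is an $r$-edge-coloured $k$-graph whose order $n\ge n_0$ is a multiple of $k$, and
\[
\delta_\ell(H)\ge\bigl(\max\{f_{\ell,k,r},\,m_{\ell,k}\}+\eps\bigr)\tbinom{n-\ell}{k-\ell},
\]
then some perfect matching of $H$ has at least $n/(kr)+\gamma n$ edges of one colour.
\end{theorem}

Our proof gives $\gamma=\eps/(5k^3r^2)$.
(Bounds linear in $\eps$ also appear in~\cite{BTZ24} for $\ell\ge2$ and in~\cite{LMX24} for $\ell=1$.)

As in~\cite{BTZ24,HLM+24,LMX24}, we look for \emph{switchers}: pairs of small matchings that cover the same vertices but have different colour counts.
Many disjoint switchers produce colour-bias, so the difficulty is to describe the colourings that have none.
In~\cite{HLM+24} this is done in six claims, using several shapes of switcher and one auxiliary digraph per colour, after which a continuity argument deals with the part sizes.
The proof in~\cite{LMX24} uses three gadgets, a theorem of Hilton and Milner, and a classification of pairs and triples of vertices.

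We use one gadget.
View the colours as the vectors $\be_1,\dots,\be_r$ and fix a reference edge.
The gadget compares the colour of any disjoint edge with that of the reference edge, along a bijection between the two.
Averaging over $k$ bijections shows that the colour of an edge is a sum of weights of its vertices, and the parts $V_i$ turn out to be the level sets of the weight function.
We also avoid the continuity argument: discarding a few edges of a perfect matching makes it exactly balanced, and this puts us in $\F_{k,r}$ itself.

\smallskip

Section~\ref{sec:weights} constructs the weights and reads off the partition.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and Section~\ref{sec:conc} contains two closing remarks.

\smallskip

\noindent{\bf Remark:}
The gadget is the $(k^2+k,e,f)$-gadget of~\cite{BTZ24}.
The idea of labelling a pair of vertices by a colour pattern that is frequent among its common neighbours also comes from that paper.
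Vertex weights are a familiar explanation for all perfect matchings having the same value; see \'Custi\'c and Klinz~\cite{CK14} for assignment problems.
They also occur in recent work of Sun~\cite[Lemma~3.4]{Sun26} on two-coloured Hamilton cycles, where they are derived from several path exchanges and a triangle identity.
What we add is the averaging step and the direct route from the weights to $\F_{k,r}$.

\section{Vertex weights from a single gadget}\label{sec:weights}

Throughout, $k,r\ge2$.
Let $G$ be an $r$-edge-coloured $k$-graph.
Put $c(e):=\be_i$ if the edge $e$ has colour $i$, and put $c(M):=\sum_{e\in M}c(e)$ for a matching $M$.
The $i$th entry $c_i(M)$ of this vector counts the edges of colour $i$ in $M$.
In this note, a \emph{switcher} is a pair $(A,B)$ of matchings, each with $k+1$ edges, such that $V(A)=V(B)$ and $c(A)\neq c(B)$.
A \emph{common neighbour} of distinct vertices $x,y$ is a $(k-1)$-set $S$ for which $S\cup\{x\}$ and $S\cup\{y\}$ are both edges.
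We write $G-Z$ for the $k$-graph induced on $V(G)\setminus Z$.

Call $G$ \emph{additive} if there is a function $w\colon V(G)\to\mathbb R^r$ such that
\[
c(e)=\sum_{x\in e}w(x)\qquad\text{for every edge $e$ of $G$.}
\]

\begin{lemma}[Key Lemma]\label{lem:key}
Let $G$ be an $r$-edge-coloured $k$-graph on at most $n$ vertices, any two of which have more than $r^2(k^2+k)n^{k-2}$ common neighbours.
If $G$ has no switcher, then $G-Z$ is additive for every edge $Z$ of $G$.
\end{lemma}

\begin{proof}
Let $x\in V(G)\setminus Z$ and $z\in Z$.
As $S$ runs over their common neighbours, the vector $c(S\cup\{x\})-c(S\cup\{z\})$ takes at most $r^2$ values.
Let $d(x,z)$ be a most frequent one.
More than $(k^2+k)n^{k-2}$ sets $S$ attain $d(x,z)$, and each vertex lies in at most $n^{k-2}$ of them.
So we can find such a set that avoids any $k^2+k$ prescribed vertices.

Write $Z=\{z_1,\dots,z_k\}$, with indices modulo $k$.
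Let $e=\{x_1,\dots,x_k\}$ be an edge of $G-Z$, and let $s\in[k]$.
One at a time, choose sets $S_1,\dots,S_k$, disjoint from each other and from $e\cup Z$, such that $S_t$ attains $d(x_t,z_{t+s})$.
The matchings
\begin{equation}\label{eq:gadget}
A:=\{e\}\cup\bigl\{S_t\cup\{z_{t+s}\}\colon t\in[k]\bigr\}
\quad\text{and}\quad
B:=\{Z\}\cup\bigl\{S_t\cup\{x_t\}\colon t\in[k]\bigr\}
\end{equation}
cover the same vertices.
They do not form a switcher, so $c(A)=c(B)$, that is,
\[
c(e)=c(Z)+\sum_{t=1}^k d(x_t,z_{t+s}).
\]
Every pair in $e\times Z$ occurs here for exactly one $s\in[k]$.
Averaging over $s$ therefore gives
\[
c(e)=\sum_{x\in e}w(x),\qquad\text{where}\qquad w(x):=\frac1k\Bigl(c(Z)+\sum_{z\in Z}d(x,z)\Bigr).\qedhere
\]
\end{proof}

The next lemma turns weights into a partition.
Its first step is a form of the well-known fact that cells of a grid which pairwise share a row or a column must all lie in one row or one column.

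\begin{lemma}\label{lem:partition}
Let $G$ be an additive $r$-edge-coloured $k$-graph in which any two vertices have a common neighbour.
If $G$ has a perfect matching with exactly $q\ge1$ edges of each colour, then $G\in\F_{k,r}$.
\end{lemma}

\begin{proof}
Let $w$ witness that $G$ is additive.
If $S$ is a common neighbour of $x$ and $y$, then $w(x)-w(y)=c(S\cup\{x\})-c(S\cup\{y\})$.
Hence
\begin{equation}\label{eq:differences}
w(x)-w(y)\in\{\be_a-\be_b\colon a,b\in[r]\}\qquad\text{for all $x,y\in V(G)$.}
\end{equation}
Fix a vertex $v$.
Let $P$ be the set of pairs $(a,b)$ with $a\ne b$ such that $w(x)-w(v)=\be_a-\be_b$ for some vertex $x$.
Any two pairs $(a,b),(a',b')\in P$ satisfy $a=a'$ or $b=b'$.
Otherwise $\{a,b'\}$ and $\{a',b\}$ are disjoint, and two weights differ by $(\be_a+\be_{b'})-(\be_{a'}+\be_b)$, a vector whose positive entries sum to $2$.
This is impossible by~\eqref{eq:differences}.

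It follows that one of the two coordinates is constant on $P$.
Indeed, if the first is not, then $P$ contains pairs $(a,b)$ and $(a',b)$ with $a\ne a'$.
Every pair in $P$ differs from one of these in the first coordinate, and so has second coordinate $b$.

Thus there are $p\in[r]$ and $\sigma\in\{-1,1\}$ such that the sets
\[
V_i:=\{x\in V(G)\colon w(x)-w(v)=\sigma(\be_i-\be_p)\},\qquad i\in[r],
\]
partition $V(G)$; the vertices with $w(x)=w(v)$ form $V_p$.
Adding up the weights in an edge $e$ gives $c(e)=kw(v)+\sigma(\type(e)-k\be_p)$.
With $\bj:=k\be_p-\sigma kw(v)$, this reads
\begin{equation}\label{eq:type}
\type(e)=\bj+\sigma c(e).
\end{equation}
All colours occur, so each vector $\bj+\sigma\be_i$ has non-negative integer entries with sum $k$.
As $r\ge2$, every $j_i$ and every $j_i+\sigma$ is such an entry, and so $(\bj,\sigma)$ is $k$-valid.
Finally, $G$ has $krq$ vertices, and summing~\eqref{eq:type} over the given perfect matching yields $|V_i|=(rj_i+\sigma)q$ for all $i\in[r]$.
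\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

It remains to remove the switchers and to balance a perfect matching of what is left.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\mu:=\max\{f_{\ell,k,r},m_{\ell,k}\}$ and $\gamma:=\eps/(5k^3r^2)$.
Let $H$ be as in the statement, with $n$ sufficiently large; the degree condition forces $\eps\le1$.
The integer $h:=\lceil\gamma n\rceil$ satisfies
\begin{equation}\label{eq:h}
1\le h\le\frac{\eps n}{4k^3r^2}.
\end{equation}
Call an induced subgraph of $H$ \emph{large} if it omits at most $2k^2r^2h$ vertices.

\begin{claim}\label{claim:large}
Every large subgraph $G$ has the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{item:matching} If $k$ divides $|V(G)|$, then $G$ has a perfect matching.
\item\label{item:family} $G\notin\F_{k,r}$.
\item\label{item:common} Any two vertices of $G$ have more than $r^2(k^2+k)n^{k-2}$ common neighbours in $G$.
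\end{enumerate}
\end{claim}

\begin{proofclaim}
By~\eqref{eq:h}, $G$ omits at most $\eps n/(2k)$ vertices, so $n':=|V(G)|\ge n/2$.
Each omitted vertex lies in at most $\binom{n-\ell-1}{k-\ell-1}\le\frac kn\binom{n-\ell}{k-\ell}$ edges through a given $\ell$-subset of $V(G)$.
Therefore
\[
\delta_\ell(G)\ge(\mu+\eps/2)\tbinom{n-\ell}{k-\ell}\ge(\mu+\eps/2)\tbinom{n'-\ell}{k-\ell}.
\]
Now \ref{item:matching} and \ref{item:family} follow from the definitions of $m_{\ell,k}$ and $f_{\ell,k,r}$.
Averaging over the $\ell$-sets through a vertex and using~\eqref{eq:half}, we get $\delta_1(G)\ge\frac{1+\eps}{2}\binom{n'-1}{k-1}$.
So any two vertices have at least $(1+\eps)\binom{n'-1}{k-1}-\binom{n'}{k-1}=\Omega(n^{k-1})$ common neighbours, which gives~\ref{item:common}.
\end{proofclaim}

Assume, towards a contradiction, that
\begin{equation}\label{eq:nobias}
\text{every perfect matching of $H$ has fewer than $n/(kr)+h$ edges of each colour.}
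\end{equation}
Choose vertex-disjoint switchers $(A_1,B_1),\dots,(A_s,B_s)$ in $H$, with $s\geq 0$ as large as possible subject to $s\le rh$.
Deleting their $k(k+1)s$ vertices leaves a large subgraph $H'$.
By~\ref{item:matching}, it has a perfect matching $M$, and $|M|=n/k-(k+1)s$.

\begin{claim}\label{claim:few}
We have $s<rh$.
Consequently, $H'$ has no switcher.
\end{claim}

\begin{proofclaim}
For each $i\in[r]$, extend $M$ to a perfect matching $M_i$ of $H$ by adding, for every $t\in[s]$, whichever of $A_t$ and $B_t$ has more edges of colour $i$ (either one, in case of a tie).
The integer vectors $c(A_t)$ and $c(B_t)$ are distinct and both have entry sum $k+1$, so their entrywise maximum has entry sum at least $k+2$.
Together with~\eqref{eq:nobias}, this gives
\[
\frac nk+rh>\sum_{i=1}^r c_i(M_i)\ge|M|+(k+2)s=\frac nk+s.\qedhere
\]
\end{proofclaim}

Fix an edge $Z\in M$.
By~\ref{item:common}, Claim~\ref{claim:few} and Lemma~\ref{lem:key}, the $k$-graph $H'-Z$ is additive.
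The matching $M\setminus\{Z\}$ has at least $n/k-(k+1)rh$ edges.
It is contained in $M_1$, so by~\eqref{eq:nobias} each colour occurs in it fewer than $n/(kr)+h$ times.
Hence its rarest colour occurs $q$ times, where
\[
q\ge\frac nk-(k+1)rh-(r-1)\Bigl(\frac n{kr}+h\Bigr)\ge\frac n{kr}-2krh>0 .
\]
Keep exactly $q$ edges of each colour from $M\setminus\{Z\}$, and let $G$ be the subgraph of $H$ induced on their vertices.
Then $G$ has $krq\ge n-2k^2r^2h$ vertices, so it is large.
It is also additive, being a subgraph of $H'-Z$.
By~\ref{item:common} and Lemma~\ref{lem:partition} we have $G\in\F_{k,r}$, contrary to~\ref{item:family}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We end with two by-products of the argument.

\subsection{Quantitative stability}

It is observed in~\cite[Section~5.1]{HLM+24} that, above the existence threshold for vertex degree, a $k$-graph without colour-bias must resemble the constructions of Definition~\ref{def:family}, with the part sizes left free.
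In Section~\ref{sec:main}, the bound $\mu\ge f_{\ell,k,r}$ served only to prove Claim~\ref{claim:large}\ref{item:family}, and all we used about the integer $h$ was~\eqref{eq:h}.
Running the same proof with $\mu:=m_{\ell,k}$ therefore gives an explicit form of this observation, which applies even to bounded bias.

\begin{proposition}
Let $1\le\ell<k$, $r\ge2$ and $\eps>0$, and let $n$ be a sufficiently large multiple of $k$.
Let $H$ be an $r$-edge-coloured $k$-graph on $n$ vertices with $\delta_\ell(H)\ge(m_{\ell,k}+\eps)\binom{n-\ell}{k-\ell}$, and let $h$ be an integer with $1\le h\le\eps n/(4k^3r^2)$.
Then $H$ has a perfect matching with at least $n/(kr)+h$ edges of one colour, or $H$ can be turned into a member of $\F_{k,r}$ by deleting at most $2k^2r^2h$ vertices.\qed
\end{proposition}

\subsection{Absorbers as switchers}

The authors of~\cite[Section~5.4]{HLM+24} ask how closely switchers are related to the absorbers used to find perfect matchings, as in~\cite{HPS09}.
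In~\eqref{eq:gadget}, the matchings $A\setminus\{e\}$ and $B$ form an absorber for the $k$-set $e$.
So the only switchers needed for Theorem~\ref{thm:main} come from the two ways of covering an edge: use it, or absorb it.

\begin{thebibliography}{10}

\bibitem{BCJP20}
J.~Balogh, B.~Csaba, Y.~Jing, and A.~Pluh\'ar.
\newblock On the discrepancies of graphs.
\newblock {\em Electron. J. Combin.}, 27:P2.12, 2020.

\bibitem{BTZ24}
J.~Balogh, A.~Treglown, and C.~Z\'arate-Guer\'en.
\newblock A note on color-bias perfect matchings in hypergraphs.
\newblock {\em SIAM J. Discrete Math.}, 38(4):2543--2552, 2024.

\bibitem{CK14}
A.~\'Custi\'c and B.~Klinz.
\newblock The constant objective value property for combinatorial optimization problems.
\newblock Preprint, Optimization Online, 2014.

\bibitem{ES72}
P.~Erd\H{o}s and J.~Spencer.
\newblock Imbalances in $k$-colorations.
\newblock {\em Networks}, 1:379--385, 1972.

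\bibitem{FHLT21}
A.~Freschi, J.~Hyde, J.~Lada, and A.~Treglown.
\newblock A note on color-bias Hamilton cycles in dense graphs.
\newblock {\em SIAM J. Discrete Math.}, 35(2):970--975, 2021.

\bibitem{GGS23}
L.~Gishboliner, S.~Glock, and A.~Sgueglia.
\newblock Tight Hamilton cycles with high discrepancy.
\newblock {\em arXiv:2312.09976}, 2023.

\bibitem{GKM22}
L.~Gishboliner, M.~Krivelevich, and P.~Michaeli.
\newblock Discrepancies of spanning trees and Hamilton cycles.
\newblock {\em J. Combin. Theory Ser. B}, 154:262--291, 2022.

\bibitem{HLM+24}
H.~H\`an, R.~Lang, J.~P.~Marciano, M.~Pavez-Sign\'e, N.~Sanhueza-Matamala, A.~Treglown, and C.~Z\'arate-Guer\'en.
\newblock Colour-bias perfect matchings in hypergraphs.
\newblock {\em arXiv:2408.11016}, 2024.

\bibitem{HPS09}
H.~H\`an, Y.~Person, and M.~Schacht.
\newblock On perfect matchings in uniform hypergraphs with large minimum vertex degree.
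\newblock {\em SIAM J. Discrete Math.}, 23(2):732--748, 2009.

\bibitem{LMX24}
H.~Lu, J.~Ma, and S.~Xie.
\newblock Discrepancies of perfect matchings in hypergraphs.
\newblock {\em arXiv:2408.06020}, 2024.

\bibitem{MS26}
A.~Milojevi\'c and B.~Sudakov.
\newblock Perfect matchings in hypergraphs and Feige's inequality.
\newblock {\em arXiv:2610.10380}, 2026.

\bibitem{Sun26}
L.~Sun.
\newblock Minimum $d$-degree thresholds for colour-biased Hamilton $\ell$-cycles in hypergraphs.
\newblock {\em arXiv:2612.12759}, 2026.

\end{thebibliography}

\end{document}
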